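\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{crucialfact}[theorem]{Crucial Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Cof}{\mathbf{Cof}(\mathcal N)}
\newcommand{\D}{\mathbf D}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\KO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Needed reals and admissible ordinals}
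\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mildenberger and Shelah proved that every real needed for $\Cof$ is hyperarithmetic. We extend this through the whole hyperarithmetic hierarchy. Let $\tau_\alpha$ be the $\alpha$th admissible ordinal above $\omega$, and let $\sigma$ be the closure ordinal of monotone $\Sigma^1_1$ induction. We show that for $\alpha<\sigma$, a real is recursive in the $\alpha$th jump of some member of every adequate set if and only if it lies in $L_{\tau_\alpha}$. For hyperarithmetic reducibility the needed reals are those of $L_\sigma$, and the range $\alpha<\sigma$ cannot be extended. The same holds for the dominating and the slalom relation. The upper bounds come from a theorem on all Suslin forcings that are countable unions of Borel linked sets.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

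We study the following variants of a notion of Blass \cite{Bl}. As usual, $\omega_1^y$ is the least ordinal not recursive in $y$, and $y^{(\alpha)}$ is the $\alpha$th Turing jump of $y$, defined for $\alpha<\omega_1^y$.

\begin{definition}
Let $R$ be a binary relation on the reals, and let $\eta\subseteq\omega$.
\begin{enumerate}
\item A set $Y$ is \emph{$R$-adequate} if each $x\in\dom(R)$ satisfies $xRy$ for some $y\in Y$.
\item $\eta$ is \emph{$\alpha$-needed} for $R$ if every $R$-adequate set has a member $y$ with $\alpha<\omega_1^y$ and $\eta\le_T y^{(\alpha)}$. The $0$-needed reals are the \emph{needed} reals of \cite{Bl}.
\item $\eta$ is \emph{(hyper)arithmetically needed} for $R$ if every $R$-adequate set has a member in which $\eta$ is (hyper)arithmetic.
\end{enumerate}
\end{definition}

\begin{definition}
Finite sets and clopen sets are given by canonical indices.
\begin{enumerate}
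\item $f\,\D\,g$ means $f\le^*g$, for $f,g\in{}^\omega\omega$.
\item A \emph{slalom} is a sequence $S$ of sets $S(n)\subseteq\omega$ with $|S(n)|\le n$. We write $f\,\SL\,S$, and say that $S$ \emph{captures} $f$, if $f(n)\in S(n)$ for almost all $n$.
\item A \emph{null code} is a sequence $C$ of clopen sets $C_n\subseteq{}^\omega2$ with $\Leb(C_n)\le2^{-n}$. It codes the set $\limsup C$ of points that lie in infinitely many $C_n$. Every null set is contained in such a set \cite[\S2.3]{BJ}. The relation $\Cof$ holds between null codes $C$ and $E$ if $\limsup C\subseteq\limsup E$.
\end{enumerate}
\end{definition}

By work of Jockusch \cite{Jo} and Solovay \cite{So}, the reals needed for $\D$ are the hyperarithmetic ones. Blass showed that these are needed for $\Cof$ and asked whether any others are. Mildenberger and Shelah \cite{MS} showed that there are no others, either for $\Cof$ or for $\SL$. We determine the needed reals at all higher levels.

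Let $\langle\tau_\alpha\rangle$ enumerate the admissible ordinals above $\omega$, so $\tau_0=\omega_1^{\rm CK}$. Let $\Sigma(\tau)$ be the family of subsets of $\omega$ that are $\Sigma_1$ over $L_\tau$ with parameters. Let $\sigma$ be the supremum of the closure ordinals of monotone $\Sigma^1_1$ operators on $\mathcal P(\omega)$. This is the least $\Sigma^1_1$-reflecting ordinal \cite{Gr,RA}, and in particular $\tau_\sigma=\sigma$. For $\alpha<\sigma$ let $\RE_\alpha(y)$ be the family of sets r.e.\ in $y^{(\alpha)}$; it is empty if $\alpha\ge\omega_1^y$. Let $\RE_\sigma(y)$ be the family of $\Pi^1_1(y)$ sets.

\begin{maintheorem}
Let $R$ be one of $\Cof$, $\SL$, $\D$.
\begin{enumerate}
\item There is $x^*\in\dom(R)$ such that $x^*Ry$ implies $\omega_1^y\ge\sigma$ and $\Sigma(\tau_\alpha)\subseteq\RE_\alpha(y)$ for all $\alpha\le\sigma$.
\item For every $x\in\dom(R)$ and every countable $\A\subseteq\mathcal P(\omega)$ there is $y$ such that $xRy$, $\omega_1^y=\sigma$ and
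\[\A\cap\RE_\alpha(y)=\A\cap\Sigma(\tau_\alpha)\quad\text{for all }\alpha\le\sigma.\]
\end{enumerate}
\end{maintheorem}

\begin{conclusion}\label{concl}
For each of these three relations:
\begin{enumerate}
\item If $\alpha<\sigma$, the $\alpha$-needed reals are exactly the reals of $L_{\tau_\alpha}$. If $\alpha\ge\sigma$, no real is $\alpha$-needed.
\item The arithmetically needed reals are exactly the reals of $\bigcup_{n<\omega}L_{\tau_n}$.
\item The hyperarithmetically needed reals are exactly the reals of $L_\sigma$.
\end{enumerate}
\end{conclusion}

The theorem of Mildenberger and Shelah is the case $\alpha=0$ of (1). The case $\alpha=1$ says that the $1$-needed reals are those hyperarithmetic in Kleene's $\KO$.

The ordinal $\sigma$ enters the subject with Solovay \cite{So}. He proved that $\eta\in L_\sigma$ if and only if every infinite subset of $\omega$ has an infinite subset in which $\eta$ is hyperarithmetic. For $\D$, clause (3) is essentially his theorem. Greenberg, Harrison-Trainor, Patey and Turetsky \cite[\S2]{GHPT} showed that the $\Pi^1_1$ sets are those uniformly r.e.\ in all sufficiently large functions, and we use their argument in Claim~\ref{fast}. Monin and Patey \cite{MP} extended the Turing case of Solovay's work in another direction, to compact sets of reals.

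Section~\ref{lower} gives the lower bounds. Section~\ref{scheme} gives the upper bounds for a large class of forcings, and Section~\ref{null} completes the proof of the Main Theorem. In Section~\ref{local} we show that $\SL$ and $\D$ agree even at each single function. Section~\ref{limits} shows that the hypotheses on definability in Section~\ref{scheme} are necessary.

\section{Iterating the hyperjump}

In this section we collect the recursion theory that we use; see \cite{Ba,Sa}. The hyperjump of $Z$ is $\KO^Z$. For $a\in\KO^Z$, $H^Z_a$ is the jump hierarchy along $a$. Its degree depends only on the ordinal $|a|$, and this defines $Z^{(|a|)}$. For limit $\lambda$ put $\mu_\lambda=\sup_{\beta<\lambda}\tau_\beta$. Then $\tau_\lambda$ is the least admissible ordinal $\ge\mu_\lambda$.

\begin{fact}\label{std}
Let $\tau>\omega$ be admissible and let $Z$ be a real.
\begin{enumerate}
\item[(a)] $\omega_1^Z$ is admissible and $\omega_1^Z<\omega_1^{\KO^Z}$. If $Z\in L_\tau$, then $\omega_1^Z\le\tau$, and $\KO^Z$ is $\Sigma_1$ over $L_\tau$ uniformly in $Z$ and $\tau$.
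\item[(b)] If $\tau\le\omega_1^Z$, every set in $\Sigma(\tau)$ is $\Pi^1_1(Z)$. If $\varphi$ is $\Sigma_1$ and $e$ is an index of a $Z$-recursive well-order of type $\xi$, then $\{n:L_{\omega_1^Z}\models\varphi(n,\xi)\}$ has a $\Pi^1_1(Z)$ index depending only on $\varphi$ and $e$.
\item[(c)] A subset of $\omega$ lies in $L_\tau$ iff it and its complement are in $\Sigma(\tau)$.
\item[(d)] (Gandy) The least fixed point of a positive $\Sigma$ inductive definition over $L_\tau$ is $\Sigma_1$ over $L_\tau$.
\item[(e)] (Spector) A monotone operator arithmetic in $Z$ has closure ordinal at most $\omega_1^Z$.
\end{enumerate}
\end{fact}

Call an operator $\Theta$ on $\mathcal P(\omega)$ \emph{tame} if, for some $k$, a single machine computes $\Theta(Z)$ from the $k$th hyperjump of $Z$ for all $Z$. Tame operators are closed under composition. The \emph{stages} of $\Theta$ are $Z_0=\emptyset$, $Z_{\beta+1}=\Theta(Z_\beta)$, and $Z_\lambda=\bigcup_{\beta<\lambda}Z_\beta$ at limits.

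\begin{claim}\label{iter}
Let $\Theta$ be tame and $\lambda$ a limit ordinal. Then $Z_\beta\in L_{\mu_\lambda}$ for $\beta<\lambda$, and the map $\beta\mapsto Z_\beta$ on $\lambda$ is $\Sigma_1$ over $L_{\mu_\lambda}$.
\end{claim}

\begin{proof}
The \emph{record} up to $\beta$ lists the sets $Z_\gamma$, $\gamma\le\beta$, each with its first $k$ hyperjumps. By \ref{std}(a), one first-order formula expresses ``is a record'' correctly in every admissible $L_\tau$. So being a record is $\Sigma_1$ over $L_{\mu_\lambda}$, and it suffices to show that the record up to each $\beta<\lambda$ is in $L_{\mu_\lambda}$.

We use induction on $\lambda$. Write $\beta=\nu+n$ with $\nu$ zero or a limit. If $\nu$ is a limit, then $Z_\nu$ and the part of the record below $\nu$ are definable over $L_{\mu_\nu}$ by the induction hypothesis. So in either case they lie in $L_{\tau_{\nu+1}}$. Finitely many further hyperjumps complete the record, and by \ref{std}(a) each takes us up at most one admissible ordinal. Hence the record is in $L_{\tau_{\nu+m}}\subseteq L_{\mu_\lambda}$ for some finite $m$.
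\end{proof}

\section{Needed reals for the dominating relation}\label{lower}

In this section we show that each jump of a sufficiently large function reaches one more admissible ordinal.

Let $\langle T^Z_e:e\in\omega\rangle$ be a standard list of trees on $\omega$, uniformly recursive in $Z$, such that each $Z$-recursive tree has the same branches as some $T^Z_e$. Put $I(Z)=\{e:T^Z_e\text{ is ill-founded}\}$. We arrange that $0\in I(Z)$ for all $Z$. Uniformly in $Z$ we have $Z\le_TI(Z)\equiv_T\KO^Z$.

Let $\W$ be the countable set of reals in $L_{\mu_{\sigma+\omega}}$. By \ref{iter} it contains the stages $Z_\beta$, $\beta\le\sigma$, of every tame operator. For $Z\in\W$ and $e\in I(Z)$ choose a branch $g_{Z,e}$ of $T^Z_e$, and put
\[f_Z(n)=\max\{g_{Z,e}(i):e\in I(Z),\ e\le n,\ i\le n\}.\]
Fix $f^*$ with $f_Z\le^*f^*$ for all $Z\in\W$. We call $d$ \emph{fast} if $f^*\le^*d$.

\begin{theorem}\label{lowthm}
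If $d$ is fast, then $\omega_1^d\ge\sigma$ and $\Sigma(\tau_\alpha)\subseteq\RE_\alpha(d)$ for all $\alpha\le\sigma$.
\end{theorem}

We fix a fast $d$. The proof takes up the rest of the section.

\begin{claim}\label{fast}
Let $Z\in\W$.
\begin{enumerate}
\item Every $\Pi^1_1(Z)$ set is r.e.\ in $Z\oplus d$.
\item A $Z$-recursive tree is ill-founded iff it has a branch bounded by $d+c$ for some constant $c$. Hence one arithmetic formula defines $I(Z)$ from $Z\oplus d$ for all $Z\in\W$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $c_0$ with $f_Z\le d+c_0$ everywhere. For $e\in I(Z)$ we have $g_{Z,e}(i)\le d(\max(e,i))+c_0$ for all $i$. By K\"onig's lemma, $e\notin I(Z)$ iff the part of $T^Z_e$ below this bound is finite. This gives (1). The bound also gives $g_{Z,e}\le d+c$ for some $c$. Having a branch below $d+c$ is $\Pi^0_1$ in $Z\oplus d$, so (2) follows.
\end{proof}

\begin{claim}\label{big}
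$\omega_1^d\ge\sigma$.
\end{claim}

\begin{proof}
Let $\Phi$ be a monotone $\Sigma^1_1$ operator. Then $n\in\Phi(X)$ iff $n\in\Phi(Y)$ for some $Y\subseteq X$. So there are trees $T_n(X)$, uniformly recursive in $X$ and increasing with $X$, such that $n\in\Phi(X)$ iff $T_n(X)$ is ill-founded. Put
\[\Phi_d(X)=\{n:(\exists c)\ T_n(X)\text{ has a branch bounded by }d+c\}.\]
This operator is monotone and arithmetic in $d$, and it agrees with $\Phi$ on $\W$. As $\Phi$ is tame, its stages lie in $\W$. Thus $\Phi$ and $\Phi_d$ have the same stages, and \ref{std}(e) applies.
\end{proof}

The case $\alpha=\sigma$ of the theorem now follows from \ref{std}(b). Fix $\alpha<\sigma$ and a monotone $\Sigma^1_1$ operator $\Phi$ with closure ordinal greater than $\alpha$. Let $X_\beta$ be its stages and put $Y_\beta=X_{\beta+1}\setminus X_\beta$. So $Y_\beta\ne\emptyset$ for $\beta\le\alpha$. Define
\[Z_0=\emptyset,\qquad Z_{\beta+1}=Z_\beta\cup(Y_\beta\times I(Z_\beta)),\]
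with unions at limits. Since $X_\beta=\{n:(n,0)\in Z_\beta\}$, the $Z_\beta$ are the stages of a tame operator $\Theta$. By \ref{fast}(2), $\Theta$ agrees on $\W$ with an operator arithmetic in $d$.

\begin{claim}\label{stages}
For $\beta\le\alpha$ we have $\omega_1^{Z_\beta}\ge\tau_\beta$. For limit $\lambda\le\alpha$ we have $\omega_1^{Z_\lambda}>\lambda$.
\end{claim}

\begin{proof}
If $\beta<\gamma\le\alpha$ and $n\in Y_\beta$, then column $n$ of $Z_\gamma$ is $I(Z_\beta)$. So the admissible ordinals $\omega_1^{Z_\beta}$ increase strictly, which gives the first assertion.

Now let $n\in Y_\beta$ and $n'\in Y_\gamma$, with $\beta,\gamma<\lambda$. Then $\beta<\gamma$ iff $(n,0)\in Z_\gamma$, and this can be read off from column $n'$ of $Z_\lambda$. Hence $Z_\lambda$ computes a prewellordering of length $\lambda$.
\end{proof}

\begin{claim}\label{limit}
For limit $\lambda\le\alpha$, every set in $\Sigma(\mu_\lambda)$ is r.e.\ in $d^{(\lambda)}$.
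\end{claim}

\begin{proof}
Let $A=\{n:L_{\mu_\lambda}\models\varphi(n,\xi)\}$ with $\varphi$ a $\Sigma_1$ formula. We may take the parameter $\xi$ to be an ordinal. Choose $\beta_0<\lambda$ with $\xi<\tau_{\beta_0}$. Then $Z_{\beta_0}$ computes a well-order of type $\xi$, and all $Z_\beta$ with $\beta_0<\beta<\lambda$ compute it with a common index. For these $\beta$ put
\[A_\beta=\{n:L_{\omega_1^{Z_\beta}}\models\varphi(n,\xi)\}.\]
By \ref{iter} and \ref{stages} we have $\tau_\beta\le\omega_1^{Z_\beta}<\mu_\lambda$. So $A$ is the increasing union of the $A_\beta$. By \ref{std}(b) and \ref{fast}(2), one arithmetic formula defines $A_\beta$ from $Z_\beta\oplus d$.

By \ref{big} there is a notation $a\in\KO^d$ for $\lambda$. If $b$ is a limit notation with fundamental sequence $\langle b_k\rangle$, then the $j$th jump of $H^d_{b_k}$ is recursive in $H^d_b$, uniformly in $b,j,k$. Using this, effective transfinite recursion assigns to each $b<_{\KO}a$ an arithmetic definition of $Z_{|b|}$ from $H^d_b$. At successors we apply the arithmetic version of $\Theta$. At a limit $b$, the set $Z_{|b|}=\bigcup_kZ_{|b_k|}$ is r.e.\ in $H^d_b$.

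It follows that for $|a_k|>\beta_0$ the sets $A_{|a_k|}$ are recursive in $H^d_a$, uniformly in $k$. Their union is $A$.
\end{proof}

\begin{proof}[End of the proof of \ref{lowthm}]
By induction on $\beta\le\alpha$ we show:
\begin{enumerate}
\item[(i)] $\Sigma(\tau_\beta)\subseteq\RE_\beta(d)$;
\item[(ii)] some $M\in\Sigma(\tau_\beta)$ has $\omega_1^M>\tau_\beta$.
\end{enumerate}
Both hold as soon as there is a real $N$ with
\begin{equation}\tag{$*$}
N\in L_{\tau_\beta},\qquad N\le_Td^{(\beta)},\qquad\omega_1^N\ge\tau_\beta.
\end{equation}
Indeed, (i) then follows from \ref{std}(b) and \ref{fast}(1), and $M=\KO^N$ satisfies (ii).

For $\beta=0$ take $N=\emptyset$. For $\beta=\gamma+1$ let $N$ be the set given by (ii) for $\gamma$. It is definable over $L_{\tau_\gamma}$ and r.e.\ in $d^{(\gamma)}$, so it satisfies $(*)$. Now let $\beta$ be a limit, and put $\mu=\mu_\beta$.

\emph{First case: $\mu$ is admissible.} Then $\tau_\beta=\mu$. Also $\beta=\mu$, because $\gamma\mapsto\tau_\gamma$ is a cofinal map from $\beta$ into $\mu$ that is $\Sigma_1$ over $L_\mu$. Now (i) is \ref{limit}, and $M=Z_\beta$ satisfies (ii) by \ref{iter} and \ref{stages}.

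\emph{Second case: $\mu$ is not admissible.} By \ref{iter} and \ref{stages}, every ordinal below $\mu$ is coded by a real in $L_\mu$. So every set is countable in $L_\mu$. The failure of $\Delta_0$-collection therefore gives a sequence $\langle\xi_k:k\in\omega\rangle$ that is cofinal in $\mu$ and $\Sigma_1$ over $L_\mu$. Let $N$ be the join of the $<_L$-least reals coding the $\xi_k$. Then $N$ is $\Delta_1$ over $L_\mu$. Hence $N\in L_{\tau_\beta}$, and $N\le_Td^{(\beta)}$ by \ref{limit}. Finally $\omega_1^N$ is admissible and at least $\mu$, so $(*)$ holds.
\end{proof}

\section{A general scheme}\label{scheme}

In this section we bound the ground model sets that can be defined from a generic real. The basic idea, to test a computation against two conditions that are known to be compatible, comes from \cite[\S\S1--2]{MS}. We express it by a single $\Sigma^1_1$ operator, which can then be iterated.

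\begin{definition}\label{pres}
A forcing $P\subseteq{}^\omega\omega$ is \emph{Suslin} if $P$, its order and its incompatibility relation are (lightface) $\Sigma^1_1$. Let $\dot y$ be a $P$-name for a member of ${}^\omega\omega$. A \emph{linked presentation} of $(P,\dot y)$ consists of uniformly $\Sigma^1_1$ sets $P_j\subseteq P$ and a recursive sequence of strings $s_j$, for $j\in\omega$, such that:
\begin{enumerate}
\item[(a)] any two members of $P_j$ are compatible;
\item[(b)] every member of $P_j$ forces $s_j\subseteq\dot y$;
\item[(c)] for each $n$, every condition has an extension in some $P_j$ with $\lg(s_j)\ge n$.
\end{enumerate}
The presentation is \emph{full} if no $P_j$ is empty.
\end{definition}

\begin{theorem}\label{upthm}
Let $P$ be Suslin, let $(P,\dot y)$ have a linked presentation, and let $y=\dot y[G]$ with $G$ generic over $V$. Then $\omega_1^y\le\sigma$, and for all $\alpha\le\sigma$,
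\[V\cap\RE_\alpha(y)\subseteq\Sigma(\tau_{1+\alpha}).\]
If the presentation is full, then $V\cap\RE_\alpha(y)\subseteq\Sigma(\tau_\alpha)$.
\end{theorem}

The two bounds differ only for finite $\alpha$. We work in $V$, and the proof ends after \ref{levels}.

By \ref{pres}(a), the $\Sigma^1_1$ sets
\begin{gather*}
\{(j,p):p\in P\text{ has an extension in }P_j\},\\
\{(j,p):p\in P\text{ is incompatible with some member of }P_j\}
\end{gather*}
are disjoint. By $\Sigma^1_1$ separation there is a $\Delta^1_1$ set $B$ that contains the first and is disjoint from the second. For $X\subseteq\omega$ put
\[\Gamma(X)=\{m:(\exists p\in P_m)(\forall j\in X)\ (j,p)\notin B\}.\]
The relation $m\in\Gamma(X)$ is $\Sigma^1_1$, and $\Gamma$ reverses inclusions.

\begin{definition}
A set $X\subseteq\omega$ \emph{supports} a statement $\varphi$ of the forcing language if
\begin{enumerate}
\item[(i)] for each $j\in X$, some member of $P_j$ forces $\varphi$, and
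\item[(ii)] every condition forcing $\varphi$ has an extension in $\bigcup_{j\in X}P_j$.
\end{enumerate}
\end{definition}

\begin{crucialfact}\label{crucial}
\begin{enumerate}
\item If $X_i$ supports $\varphi_i$ for each $i$, then $\bigcup_iX_i$ supports $\bigvee_i\varphi_i$.
\item If $X$ supports $\varphi$, then
\[\Gamma(X)=\{m:\text{some member of }P_m\text{ forces }\neg\varphi\},\]
and this set supports $\neg\varphi$.
\end{enumerate}
\end{crucialfact}

\begin{proof}
(1) A condition forcing the disjunction has an extension forcing one of the $\varphi_i$.

(2) Suppose $(j,p)\in B$ for some $j\in X$. Then $p$ is compatible with every member of $P_j$, and one of these forces $\varphi$. So $p$ does not force $\neg\varphi$. Conversely, suppose $p$ does not force $\neg\varphi$. By (ii) it has an extension in some $P_j$ with $j\in X$, and then $(j,p)\in B$. This proves the equation. The last assertion follows from \ref{pres}(c).
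\end{proof}

Choose uniformly recursive trees $Q_m$ on $2\times\omega$ such that $m\in\Gamma(Y)$ iff $Q_m$ has a branch with first coordinate $Y$. Put
\[Q_m(X)=\{(s,u)\in Q_m:s(i)=1\text{ for all }i\in X\cap\lg(s)\},\]
and regard this as a tree on $\omega$. It shrinks as $X$ grows. Since $m\in\Gamma(X)$ iff $m\in\Gamma(Y)$ for some $Y\supseteq X$, we have
\[m\notin\Gamma(X)\iff Q_m(X)\text{ is well-founded}.\]
In the next claim and in \ref{levels}, $X_n$ is the $n$th column of $X$.

\begin{claim}\label{closure}
If $\tau>\omega$ is admissible and $X\in\Sigma(\tau)$, then the set $\{(n,m):m\notin\Gamma(X_n)\}$ is in $\Sigma(\tau)$.
\end{claim}

\begin{proof}
The relation $v\notin Q_m(X_n)$ is $\Sigma_1$ over $L_\tau$. Consider the least set that contains $(n,m,v)$ whenever $v\notin Q_m(X_n)$, and whenever it contains $(n,m,v\cat k)$ for all $k$. It is $\Sigma_1$ over $L_\tau$ by \ref{std}(d). It contains $(n,m,\emptyset)$ iff $Q_m(X_n)$ is well-founded.
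\end{proof}

\begin{claim}\label{omega1}
It is forced that $\omega_1^{\dot y}\le\sigma$.
\end{claim}

\begin{proof}
Let $T^y$ be a tree on $\omega$ such that $t\in T^y$ is decided recursively from $t$ and $y\restriction\lg(t)$. The ranks of the well-founded trees of this kind are cofinal in $\omega_1^y$. So it suffices to show that no condition forces a node of $T^{\dot y}$ to have rank exactly $\sigma$.

Let $\theta_\beta(t)$ say that $t\notin T^{\dot y}$ or $t$ has rank less than $\beta$. Then $\theta_{\beta+1}(t)$ is equivalent to $\bigwedge_i\theta_\beta(t\cat i)$, and at limits $\theta_\lambda(t)$ is equivalent to $\bigvee_{\beta<\lambda}\theta_\beta(t)$. For families $U=\langle U_t:t\in{}^{\omega>}\omega\rangle$ define the monotone operator
\[\Lambda(U)_t=\Gamma\Bigl(\bigcup_i\Gamma(U_{t\cat i})\Bigr).\]
Let $U^0_t$ be the $\Sigma^1_1$ set of those $j$ for which $P_j\ne\emptyset$, $\lg(s_j)\ge\lg(t)$, and $s_j$ puts $t$ outside the tree. Let $U^{\beta+1}=\Lambda(U^\beta)$, and take unions at limits. By \ref{crucial}, $U^\beta_t$ supports $\theta_\beta(t)$, and $U^{\beta+1}_t$ is the set of all $m$ such that some member of $P_m$ forces $\theta_{\beta+1}(t)$. In particular the $U^\beta$ increase.

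We show that $U^{\sigma+1}=U^\sigma$. The operator $\Lambda$ need not be $\Sigma^1_1$, so we compare it with a slower one that is. Note that
\[m\in\Lambda(U)_t\iff(\exists p\in P_m)(\forall i,j)\,\bigl[(j,p)\in B\to Q_j(U_{t\cat i})\text{ is well-founded}\bigr].\]
Define an operator $(U,W)\mapsto(U',W')$ by
\begin{align*}
m\in U'_t&\iff m\in U^0_t\ \vee\ (\exists p\in P_m)(\forall i,j)\,[(j,p)\in B\to(j,t\cat i,\emptyset)\in W],\\
(j,t,v)\in W'&\iff v\notin Q_j(U_t)\ \vee\ (\forall k)\ (j,t,v\cat k)\in W.
\end{align*}
It is monotone and $\Sigma^1_1$. Let $(\tilde U^\beta,W^\beta)$ be its stages. A simultaneous induction on $\beta$, using that $Q_j(X)$ shrinks as $X$ grows, shows:
\begin{itemize}
\item $\tilde U^\beta\subseteq U^\beta$;
\item if $(j,t,v)\in W^\beta$, then no branch of $Q_j(U^\beta_t)$ passes through $v$.
\end{itemize}
By the definition of $\sigma$, the pair $(\tilde U^\sigma,W^\sigma)$ is a fixed point. If $Q_j(\tilde U^\sigma_t)$ is well-founded, induction along this tree gives $(j,t,\emptyset)\in W^\sigma$. Therefore $U^0\cup\Lambda(\tilde U^\sigma)\subseteq\tilde U^\sigma$. By monotonicity every $U^\beta$ is contained in $\tilde U^\sigma$. Thus $U^{\sigma+1}\subseteq\tilde U^\sigma\subseteq U^\sigma$.

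Now suppose that $p$ forces $t$ to be a node of rank $\sigma$. We may assume $p\in P_m$. Then $m\in U^{\sigma+1}_t=U^\sigma_t$, so some $q\in P_m$ forces $\theta_\sigma(t)$. But $p$ and $q$ are compatible, a contradiction.
\end{proof}

To treat limit levels we record the jump hierarchy of $y$ in the sets
\[K_\beta=\{\langle b,n,i\rangle:b\in\KO^y,\ |b|<\beta,\ H^y_b(n)=i\}.\]
Here $K_0=\emptyset$ and $K_\lambda=\bigcup_{\beta<\lambda}K_\beta$ at limits. Moreover $K_{\beta+1}$ is defined from $y$ and $K_\beta$ by one arithmetic formula. This is read off from the clauses defining $\KO^y$ and $H^y_b$, since the order $<_{\KO}$ below a notation is uniformly r.e.\ in $y$.

We say that a name $\dot A$ for a subset of $\omega$ \emph{has level} $\tau$ if there is $X\in\Sigma(\tau)$ such that $X_n$ supports ``$n\in\dot A$'' for every $n$.

\begin{claim}\label{levels}
\begin{enumerate}
\item Let $\dot A$ have level $\tau_\beta$, let $A\in V$, and let $h$ be recursive. If some condition forces $A=h^{-1}[\dot A]$, then $A\in\Sigma(\tau_\beta)$.
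\item The jump $\dot y'$ has level $\tau_1$. If the presentation is full, it has level $\tau_0$.
\item If $\dot A$ has level $\tau_\beta$, there is $\dot A^+$ of level $\tau_{\beta+1}$ such that it is forced that for all reals $H$, $\dot A=H'$ implies $\dot A^+=H''$.
\item If $\lambda$ is a limit and $\psi$ is arithmetic, then $\{n:(\exists\beta<\lambda)\,\psi(n,\dot y,\dot K_\beta)\}$ has level $\tau_\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
In (1) and (3) let $X$ witness the level of $\dot A$.

(1) Let $p\in P_m$ force the equation. We claim that $n\notin A$ iff $m\in\Gamma(X_{h(n)})$. If $n\notin A$, then $p$ forces $h(n)\notin\dot A$, and \ref{crucial}(2) applies. Conversely, if some $q\in P_m$ forces $h(n)\notin\dot A$, then a common extension of $p$ and $q$ shows $n\notin A$. Now apply \ref{closure}.

(2) The statement $n\in\dot y'$ is supported by the set of $j$ such that $P_j\ne\emptyset$ and the $n$th machine halts on input $n$ with the finite oracle $s_j$. This family of supports is $\Sigma^1_1$, so it lies in $L_{\tau_1}$. For a full presentation it is r.e.

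(3) There is a recursive $h$ such that, for all $H$, $n\in H''$ iff $(\exists k)\,h(n,k)\notin H'$. Put $\dot A^+=\{n:(\exists k)\,h(n,k)\notin\dot A\}$. Then $\bigcup_k\Gamma(X_{h(n,k)})$ supports $n\in\dot A^+$. By \ref{closure} this family is definable over $L_{\tau_\beta}$, so it lies in $L_{\tau_{\beta+1}}$.

(4) The statements $\dot y(k)=i$, and recursive statements about numbers, have uniformly $\Sigma^1_1$ supports as in (2). Write an arithmetic formula $\chi(n,y,K)$ using only $\neg$, $\vee$ and $\exists$. Then \ref{crucial} yields a tame operator $\Theta_\chi$ that turns any family of supports for the statements $k\in\dot K$ into a family of supports for the statements $\chi(n,\dot y,\dot K)$.

Let $\chi$ be the formula that defines $K_{\beta+1}$ from $K_\beta$, and let $Z_\beta$ be the stages of $\Theta_\chi$. By induction, using \ref{crucial}(1) at limits, $Z_\beta$ is a family of supports for the statements $k\in\dot K_\beta$. So $\bigcup_{\beta<\lambda}\Theta_\psi(Z_\beta)$ is a family of supports for the set in (4). By \ref{iter} and \ref{std}(a) it is $\Sigma_1$ over $L_{\mu_\lambda}$, and hence it is in $\Sigma(\tau_\lambda)$.
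\end{proof}

\begin{proof}[End of the proof of \ref{upthm}]
Let $A\in V\cap\RE_\alpha(y)$. Suppose first that $\alpha<\sigma$, so that $\alpha<\omega_1^y$. Then $A$ is many-one reducible to $(y^{(\alpha)})'$. By \ref{levels}(1) it suffices to find a name of the required level whose value is this jump. For finite $\alpha$ such a name is given by \ref{levels}(2) and (3).

Let $\alpha=\lambda+k$ with $\lambda$ a limit and $k$ finite, and let $a\in\KO^y$ be a notation for $\lambda$. Then $n\in(H^y_a)'$ iff for some $\beta<\lambda$ the $n$th machine halts on input $n$ using only answers about $H^y_a$ that are recorded in $K_\beta$. So $(H^y_a)'$ is the value of a name of level $\tau_\lambda$, by \ref{levels}(4). Now apply \ref{levels}(3) $k$ times.

If $\alpha=\sigma$, then $A$ is many-one reducible to $\KO^y$. By \ref{omega1},
\[\KO^y=\{b:(\exists\beta<\sigma)(\exists i)\ \langle b,0,i\rangle\in K_\beta\}.\]
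Apply \ref{levels}(4) and (1).
\end{proof}

The linked sets need not be given effectively.

\begin{corollary}\label{borel}
Let $P$ be a Suslin forcing whose incompatibility graph has a countable Borel colouring. Let $\dot y$ be given by a $\Sigma^1_1$ set $J$ of pairs $(s,p)$. By this we mean that $(s,p)\in J$ implies $p\Vdash s\subseteq\dot y$, and that for each $n$ densely many $p$ occur with some $s$ of length at least $n$.

Then a generic $y$ satisfies $\omega_1^y\le\sigma$, and $V\cap\RE_\alpha(y)\subseteq\Sigma(\tau_{1+\alpha})$ for all $\alpha\le\sigma$. In particular, all ground model reals hyperarithmetic in $y$ lie in $L_\sigma$.
\end{corollary}

\begin{proof}
By the effective dichotomy of Kechris, Solecki and Todorcevic \cite[\S6]{KST}, a $\Sigma^1_1$ graph with a countable Borel colouring has a $\Delta^1_1$ colouring $c$ with values in $\omega$. The sets $P_{\langle i,s\rangle}=\{p\in P:c(p)=i,\ (s,p)\in J\}$, with strings $s$, form a linked presentation.
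\end{proof}

\section{Needed reals for $\Cof$ and for the slalom relation}\label{null}

In this section we prove the Main Theorem. First we place $\Cof$ between $\D$ and $\SL$. These comparisons are known in substance (see \cite[\S2.3]{BJ} and \cite{Bl}); we prove them for our coding.

\begin{claim}\label{dom}
For every $f\in{}^\omega\omega$ there is a null code $C$ such that every null code $E$ with $\limsup C\subseteq\limsup E$ computes some $d\ge^*f$.
\end{claim}

\begin{proof}
Let $C_n$ be the set of $z\in{}^\omega2$ that vanish on $[f(n),f(n)+n)$. Given $E$, let $d(n)\ge n$ be least such that $E_0,\dots,E_{2n}$ depend only on the first $d(n)$ bits. Suppose $f(n)\ge d(n)$ for infinitely many $n$. We find a point of $\limsup C\setminus\limsup E$.

Consider the martingales
\[w_k(s)=\sum_{m\ge k}2^{\lg(s)}\Leb(E_m\cap[s])\le2^{\lg(s)+1-k}.\]
Given $s$, take $n>\lg(s)$ with $f(n)\ge d(n)$. Extend $s$ to $s'$ of length $f(n)$ without increasing the martingale $w_0+2^nw_{2n+1}$. Let $s''$ be $s'$ followed by $n$ zeros. In passing from $s'$ to $s''$, the terms of $w_0$ with $m\le2n$ do not change, and the others grow by a factor of at most $2^n$. Hence
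\[w_0(s'')\le w_0(s')+2^nw_{2n+1}(s')\le w_0(s)+2^{\lg(s)-n},\]
and $[s'']\subseteq C_n$.

Start from the empty string and repeat this step, choosing the numbers $n$ so large that the errors sum to at most $1$. The limit $z$ lies in $\limsup C$, and $w_0\le3$ on infinitely many of its initial segments. If $z\in E_m$, the $m$th term of $w_0$ equals $1$ on all long initial segments of $z$. So $z$ lies in at most three of the sets $E_m$.
\end{proof}

\begin{claim}\label{slal}
Every slalom $S$ computes a null code $E^S$, and for every null code $C$ there is $f_C$, such that $\limsup C\subseteq\limsup E^S$ whenever $S$ captures $f_C$.
\end{claim}

\begin{proof}
Let $E^S_n$ be the union of those clopen sets of measure at most $4^{-n}$ whose index lies in $S(n)$. Its measure is at most $n4^{-n}\le2^{-n}$. Let $f_C(n)$ be the index of $C_{2n+1}\cup C_{2n+2}$.
\end{proof}

We use the localization forcing $\mathbb L$ (see \cite{BJ}). A condition is a pair $(s,F)$, where $s$ is a finite initial segment of a slalom, $F\subseteq{}^\omega\omega$, and $|F|\le\lg(s)$. The condition $(t,F')$ extends $(s,F)$ if $s\subseteq t$, $F\subseteq F'$, and
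\begin{equation}\tag{$\diamond$}
g(i)\in t(i)\quad\text{for all }g\in F\text{ and }\lg(s)\le i<\lg(t).
\end{equation}
The generic slalom $\dot S$ is the union of the first coordinates. By density it captures every function of the ground model.

\begin{claim}\label{loc}
$\mathbb L$ is Suslin, and $(\mathbb L,\dot S)$ has a full linked presentation.
\end{claim}

\begin{proof}
Let $\lg(s)\le\lg(t)$. Then $(s,F)$ and $(t,F')$ are compatible iff $s\subseteq t$, $(\diamond)$ holds, and $|\{g(i):g\in F\cup F'\}|\le i$ for all $i\ge\lg(t)$. So order and compatibility are arithmetic.

Put $P_s=\{(s,F):2|F|\le\lg(s)\}$, with string $s$. This set contains $(s,\emptyset)$. Two members $(s,F)$ and $(s,F')$ have the common extension $(s,F\cup F')$. Finally, any condition can be lengthened, keeping $F$, by appending the sets $\{g(i):g\in F\}$. This gives \ref{pres}(c).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
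(1) For $\D$ and $\SL$ let $x^*=f^*$. For $\Cof$ let $x^*$ be the code that \ref{dom} assigns to $f^*$. In each case $x^*Ry$ implies that $y$ computes a fast function, and \ref{lowthm} applies.

(2) Let $\mathfrak M$ be the transitive collapse of a countable elementary submodel of a large $H(\chi)$ that contains $x$, $x^*$ and all members of $\A$. Let $S$ be an $\mathbb L$-generic slalom over $\mathfrak M$. The ordinals $\sigma$ and $\tau_\alpha$, $\alpha\le\sigma$, are computed correctly in $\mathfrak M$. Jump hierarchies and $\Pi^1_1$ statements are absolute for $\mathfrak M[S]$. So \ref{upthm} and \ref{loc}, applied in $\mathfrak M$, give $\omega_1^S\le\sigma$ and $\A\cap\RE_\alpha(S)\subseteq\Sigma(\tau_\alpha)$ for $\alpha\le\sigma$.

Let $y$ be $S$, $E^S$, or the function $n\mapsto\max(S(n)\cup\{0\})$, according as $R$ is $\SL$, $\Cof$ or $\D$. Then $y\le_TS$, so $y$ inherits these upper bounds. Also $xRy$ and $x^*Ry$, so (1) gives the matching lower bounds.
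\end{proof}

\begin{proof}[Proof of \ref{concl}]
Every adequate set contains some $y$ with $x^*Ry$. So the reals listed are needed in the stated sense, by part (1) of the Main Theorem.

Conversely, given $\eta$, choose for each $x$ a real $y_x$ as in part (2), with $\A=\{\eta,\omega\setminus\eta\}$. The $y_x$ form an adequate set, and $\omega_1^{y_x}=\sigma$. By \ref{std}(c), if $\eta\le_Ty_x^{(\alpha)}$ then $\eta\in L_{\tau_\alpha}$, and if $\eta$ is $\Delta^1_1(y_x)$ then $\eta\in L_\sigma$.
\end{proof}

\begin{remark}
(1) The relations $\Cof$ and $\D$ are transitive. So in an adequate set of minimal cardinality we can replace each member $x$ by $y_x$. Hence for these relations \ref{concl} also describes the weakly needed reals of \cite{MS}, at every level.

(2) The upper bounds pass to every coding of null sets that can be computed from ours. For infinite $\alpha$ both bounds pass to every coding that can be translated arithmetically to and from ours, since $(y^{(n)})^{(\alpha)}\equiv_Ty^{(\alpha)}$.
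\end{remark}

The covers in \cite{MS} come from amoeba forcing. Its conditions are the trees $T\subseteq{}^{\omega>}2$ without leaves such that $\Leb(\lim T)>\frac12$, and subtrees are stronger. The case $\alpha=0$ of the next corollary contains \cite[Theorem 1.1]{MS}.

\begin{corollary}
If $G$ is generic for amoeba forcing and $y=\bigcap G$, then $\omega_1^y\le\sigma$ and $V\cap\RE_\alpha(y)\subseteq\Sigma(\tau_\alpha)$ for all $\alpha\le\sigma$.
\end{corollary}

\begin{proof}
Compatibility is arithmetic, so it suffices to give a full linked presentation. The indices are the triples $j=(k,n,t)$ with $k\le n$ and $t\subseteq{}^n2$ such that
\begin{itemize}
\item $\Leb([t])=\frac12+\varepsilon$ for some $\varepsilon>0$, and
\item $\Leb([t]\cap[\rho])\ge\varepsilon$ for each $\rho\in{}^k2$ that has an extension in $t$.
\end{itemize}
Let $P_j$ consist of the $T$ with $T\cap{}^n2=t$ and $\Leb(\lim T)>\frac12+\frac\varepsilon2$. This set is nonempty and linked. No extension of a member of $P_j$ can omit one of the nodes $\rho$ above. So $P_j$ decides the generic tree up to level $k$.

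For density, let $T$ and $k$ be given. Discard the nodes $\rho\in{}^k2$ for which $\lim T\cap[\rho]$ is null. Let $\delta>0$ be the least measure of the remaining parts $\lim T\cap[\rho]$. Shrink all parts in the same proportion to closed sets of total measure $\frac12+\varepsilon'$, where $0<\varepsilon'<\delta/4$. Each part keeps measure more than $\delta/2$. For large $n$, level $n$ of the resulting tree has $\varepsilon'\le\varepsilon<2\varepsilon'$. So this tree lies in some $P_{(k,n,t)}$.
\end{proof}

\section{Slaloms below a fixed function}\label{local}

The Main Theorem concerns sufficiently large instances. In this section we show that for each single function $f$, capturing $f$ gives no more information than dominating it.

\begin{theorem}\label{locthm}
Let $f\le d$ pointwise and let $\A\subseteq\mathcal P(\omega)$ be countable. Then some slalom $S$ capturing $f$ satisfies $\omega_1^{S\oplus d}=\omega_1^d$ and has the following property. For all $\alpha<\omega_1^d$, each member of $\A$ that is r.e.\ in $(S\oplus d)^{(\alpha)}$ is r.e.\ in $d^{(\alpha)}$.
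\end{theorem}

\begin{proof}
Restrict $\mathbb L$ to the conditions in which all values at coordinate $i$ are at most $d(i)$. Force with this order over a countable model containing $f$, $d$ and the members of $\A$. We follow Section~\ref{scheme} with $y=S\oplus d$ and the sets $P_s$ of \ref{loc}.

For $B$ we take the relation ``$p$ has an extension in $P_t$'' itself, so \ref{crucial} still holds. Now $s\in\Gamma(X)$ iff there is a set $F$ of at most $\lg(s)/2$ functions below $d$ such that $(\diamond)$ fails for every $t\in X$ with $t\supseteq s$. By compactness, $s\notin\Gamma(X)$ iff $s\notin\Gamma(X')$ for some finite $X'\subseteq X$, and for finite $X'$ this is decidable from $d$. Thus:
\begin{itemize}
\item[$(\dagger)$] $\Gamma$ is arithmetic in $d$. If $X$ is r.e.\ in $Z\ge_Td$, then so is $\{(n,s):s\notin\Gamma(X_n)\}$, uniformly.
\end{itemize}
The families $U^\beta$ in the proof of \ref{omega1} now come from a monotone induction arithmetic in $d$. By \ref{std}(e) they are constant from $\omega_1^d$ on. The last paragraph of that proof then gives $\omega_1^y=\omega_1^d$.

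For $b\in\KO^d$ let $H_b$ be the jump hierarchy over $y$ along $b$. By effective transfinite recursion we find families of supports for the statements $n\in H_b'$ that are r.e.\ in $H^d_b$, uniformly in $b$. The first step is as in \ref{levels}(2). The successor step is as in \ref{levels}(3), using $(\dagger)$. At a limit $b$, a computation from $H_b$ uses only finitely many of the sets $H_{b_k}$. So $n\in H_b'$ is a $d$-r.e.\ disjunction of statements $m\in H_{b_k}'$, and \ref{crucial}(1) applies.

Finally, the proof of \ref{levels}(1), with $(\dagger)$ in place of \ref{closure}, shows that a ground model set r.e.\ in $H_b$ is r.e.\ in $H^d_b$.
\end{proof}

\begin{conclusion}
For all $f$, $\eta$ and $\alpha$ the following are equivalent:
\begin{enumerate}
\item[(i)] every slalom $S$ capturing $f$ satisfies $\alpha<\omega_1^S$ and $\eta\le_TS^{(\alpha)}$;
\item[(ii)] every $d\ge^*f$ satisfies $\alpha<\omega_1^d$ and $\eta\le_Td^{(\alpha)}$.
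\end{enumerate}
\end{conclusion}

\begin{proof}
A slalom capturing $f$ computes some $d\ge^*f$, so (ii) implies (i). For the converse, apply \ref{locthm} to a finite variant of $f$ below $d$, with $\A=\{\eta,\omega\setminus\eta\}$.
\end{proof}

\section{The hypotheses of the scheme}\label{limits}

In this section we show that both bounds in \ref{upthm} are optimal, and that the hypothesis on incompatibility cannot be dropped. For full presentations optimality is shown by $\mathbb L$.

\begin{example}
\emph{Without fullness the bound $\tau_{1+\alpha}$ is attained.} For a sequence $w=\langle w_e:e\in\omega\rangle$ of reals let $I_w$ be the set of $e$ such that $w_e$ is a branch of $T^\emptyset_e$. Conditions are the pairs $(s,w)$ with $s\in{}^{\omega>}2$ and $s^{-1}\{1\}\subseteq I_w$. Let $(t,v)$ extend $(s,w)$ if $s\subseteq t$, $I_w\subseteq I_v$, and $t(e)=1$ for all $e\in I_w$ with $\lg(s)\le e<\lg(t)$.

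For $\lg(s)\le\lg(t)$, the two conditions are compatible iff the first and the third of these clauses hold. So the forcing is Suslin, and grouping conditions by $s$ gives a linked presentation. Densely many conditions have $I_w=I(\emptyset)$. Hence the generic real $y$ is a finite variant of $I(\emptyset)$ and computes $\KO$.

The product with $\mathbb L$ again has a linked presentation, and its generic real $y\oplus S$ also computes a fast function. By \ref{fast}(1) and induction on $n$, the $n$th jump of $y\oplus S$ computes the $(n+1)$st hyperjump of $\emptyset$. So $\Sigma(\tau_{1+n})\subseteq\RE_n(y\oplus S)$, by \ref{std}(b) and \ref{fast}(1). For infinite $\alpha$ use \ref{lowthm}.
\end{example}

\begin{example}
\emph{If incompatibility is not $\Sigma^1_1$, the theorem fails.} Let $\eta\in{}^\omega2$ be a $\Pi^1_1$ singleton. Take trees $T(z)$, uniformly recursive in $z$, that are ill-founded exactly for $z\ne\eta$. Conditions are the triples $(s,F,E)$, where $s\in{}^{\omega>}2$, $F\subseteq{}^\omega2$ is finite, and $E$ is a finite set of pairs $(z,g)$ with $g$ a branch of $T(z)$. Let $(t,F',E')$ extend $(s,F,E)$ if all three coordinates increase and each $z\in F\setminus\dom(E')$ agrees with $t$ on $[\lg(s),\lg(t))$.

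The order is arithmetic, and conditions with the same $s$ are compatible. To lengthen $s$, add a branch for each $z\in F\setminus\{\eta\}$ and then follow $\eta$. So grouping by $s$ satisfies \ref{pres}(a)--(c) and is full. Densely many conditions have $\eta\in F$, so the generic real is a finite variant of $\eta$. Every $\Delta^1_2$ real is recursive in a $\Pi^1_1$ singleton, and some $\Delta^1_2$ reals are not in $L_\sigma$. So we can choose $\eta\notin L_\sigma$.
\end{example}

We do not know whether the hypothesis of linkedness can be weakened to the countable chain condition.

\begin{question}
Does Corollary~\ref{borel} hold for all c.c.c.\ Suslin forcings?
\end{question}

\end{document}
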